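\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BG}{\mathbb G}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\be}{\mathbf e}
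\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pd}{\partial}
\newcommand{\fd}{f_{\rm div}}
\newcommand{\Fd}{\mathbf f_{\rm div}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}
\title{Global in time maximal regularity for the\\
compressible-incompressible model problem\\ with phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shibata proved maximal $L_p$-$L_q$ regularity for the model problem of
compressible-incompressible two phase flow with phase transition, for
distinct densities and with a constant growing exponentially in time.
We prove maximal regularity on the whole half-line $(0,\infty)$, without
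exponential weight. For zero initial data and suitably normalized interface
data, the constant is also independent of the surface tension and of the
density difference, and the limit of equal densities is included.
The proof gives $\CR$-bounded solution operators on a sector with vertex at
the origin. We identify the critical angle of this sector and the optimal low
frequency exponent for the kinematic datum, and we deduce decay estimates.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification.}
Primary: 35R35; Secondary: 35Q30, 76T10.}

\noindent{\small\textbf{Keywords.} two phase flow, phase transition, surface
tension, global maximal regularity, $\CR$-boundedness, equal density limit.}

\section{Introduction}

We study the long time behaviour of a linear system describing a viscous gas
and a viscous liquid which exchange mass through a nearly flat interface.
Let $N\ge2$. The gas occupies $\BR^N_+=\{x_N>0\}$, the liquid occupies
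$\BR^N_-=\{x_N<0\}$, and the interface $\{x_N=0\}$ is identified with
$\BR^{N-1}$. We write $\jump f=f_--f_+$ for the jump across it. The densities
$\rho_\pm$, the viscosities $\mu_\pm,\nu_+$ and the surface tension $\sigma$
are positive constants, and $\fp=(\rho_\pm,\mu_\pm,\nu_+)\in(0,\infty)^5$.
With $\bD(\bu)=\nabla\bu+(\nabla\bu)^\top$, the stress tensors are
\[
\bT_+=\mu_+\bD(\bu_+)+(\nu_+-\mu_+)(\dv\bu_+)\bI,\qquad
\bT_-=\mu_-\bD(\bu_-)-\pi\bI .
\]
Thus $\DV\bT_+=\mu_+\Delta\bu_++\nu_+\nabla\dv\bu_+$, as in \cite[Sect.~3]{S}.
The model problem of Shibata \cite{S} consists of the equations
\begin{equation}\label{bulk}
\rho_\pm\pd_t\bu_\pm-\DV\bT_\pm=\bff_\pm\ \text{ in }\BR^N_\pm,\qquad
\dv\bu_-=\fd=\dv\Fd\ \text{ in }\BR^N_-
\end{equation}
and of the following conditions on the interface, where $H$ is the height
function, $\Delta'$ is the tangential Laplacian and $j=1,\dots,N-1$:
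\begin{equation}\label{orig}
\begin{gathered}
\jump{T_{jN}}=g_j,\qquad \jump{u_j}=h_j,\qquad
\jump{T_{NN}}-\sigma\Delta'H=k_1,\\
\jump{T_{NN}/\rho}=k_2,\qquad
\pd_tH-\jump{\rho u_N}/\jump\rho=k_3 .
\end{gathered}
\end{equation}
Only the values of $H$ on the interface matter, so we regard it as a function
on $\BR^{N-1}$. For $\delta=\rho_--\rho_+\ne0$ put
\[
m=\frac{\delta^2}\sigma,\quad \eta=\delta H,\quad
\kappa=\frac\sigma\delta\Delta'H,\quad
g_N=\frac{\rho_+}\delta(k_1-\rho_-k_2),\quad
g_-=\frac{\rho_-}\delta(k_1-\rho_+k_2),
\]
and split $\delta k_3=h_N+d$ in any way. Then \eqref{orig} is equivalent to
\begin{equation}\label{int}
\begin{gathered}
\jump{T_{jN}}=g_j,\quad \jump{u_j}=h_j,\quad
T_{+NN}=\rho_+\kappa+g_N,\quad T_{-NN}=\rho_-\kappa+g_-,\\
\pd_t\eta-\jump{\rho u_N}=h_N+d,\qquad \Delta'\eta=m\kappa .
\end{gathered}
\end{equation}
We add the initial condition
\begin{equation}\label{ini}
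\bu_\pm|_{t=0}=\bu_{0\pm},\qquad \eta|_{t=0}=\eta_0 .
\end{equation}
From now on $\fp$ and $m\ge0$ are independent parameters. If $m=0$, then
$\eta=0$ in the classes below, $\kappa$ is a Lagrange multiplier, and we always
take $d=0$. For $\rho_+=\rho_-$ and $m=0$, \eqref{int} prescribes the jumps
of the whole velocity and of the whole traction.

Let $1<p,q<\infty$ and $s=2-1/q$. We write $[\,\cdot\,]_a$ for the seminorm of
$\dot B^a_{q,q}(\BR^{N-1})$, and
\[
\langle d\rangle_m=[d]_s+m^{-s/3}[d]_{2s/3}\quad(m>0),\qquad
\langle 0\rangle_0=0 .
\]
Note that $\langle d\rangle_m\le C_m\|d\|_{W^s_q}$. For an interval $J$ set
\begin{align*}
\BE_\pm(J)&=W^1_p(J,L_q(\BR^N_\pm))\cap L_p(J,W^2_q(\BR^N_\pm)),\\
\BG(J)&=H^{1/2}_p(J,L_q(\BR^N_+))\cap L_p(J,W^1_q(\BR^N_+)),\\
\Pi_q&=\{\pi\in L_{q,\rm loc}(\overline{\BR^N_-})\mid
\nabla\pi\in L_q(\BR^N_-)^N,\ \pi|_{x_N=0}\in W^{s-1}_q(\BR^{N-1})\}.
\end{align*}
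We omit $J$ if $J=\BR_+=(0,\infty)$. A \emph{solution} is a tuple
$(\bu_\pm,\pi,\eta,\kappa)$ such that, on each bounded interval $J=(0,T)$,
\begin{gather*}
\bu_\pm\in\BE_\pm(J)^N,\qquad \pi\in L_p(J,\Pi_q),\qquad
\kappa\in L_p(J,W^{s-1}_q),\\
\eta\in W^1_p(J,W^s_q)\cap L_p(J,W^{s+1}_q).
\end{gather*}
Its maximal regularity norm is
\[
\CI(T)=\Bigl\|\,\|(\pd_t\bu_\pm,\nabla^2\bu_\pm,\nabla\pi)\|_q
+[\kappa]_{s-1}+[\pd_t\eta]_s\Bigr\|_{L_p(0,T)} .
\]
Since $[\eta]_{s+1}\simeq m[\kappa]_{s-1}$, it controls the top order norms of
all unknowns. The data are taken from the classes
\begin{equation}\label{data}
\begin{gathered}
\bff_\pm\in L_p(\BR_+,L_q(\BR^N_\pm)^N),\qquad
\fd,\,g_-\in L_p(\BR_+,W^1_q(\BR^N_-)),\\
\Fd\in W^1_p(\BR_+,L_q(\BR^N_-)^N),\qquad \bg=(g_1,\dots,g_N)\in\BG^N,\\
\bh=(h_1,\dots,h_N)\in\BE_+^N,\qquad d\in L_p(\BR_+,W^s_q(\BR^{N-1})),
\end{gathered}
\end{equation}
with $\fd=\dv\Fd$. Our first theorem removes the exponential factor from
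\cite[Theorem 1.1]{S}.

\begin{thm}\label{thm1}
Let $m>0$, $1<p,q<\infty$ and $2/p+1/q\notin\{1,2\}$. Assume \eqref{data},
$\bu_{0\pm}\in B^{2-2/p}_{q,p}(\BR^N_\pm)^N$ and
$\eta_0\in B^{3-1/p-1/q}_{q,p}(\BR^{N-1})$, and let $\mathbb D$ be the sum of
the norms of all these data. Assume that
$\dv\bu_{0-}=\dv\Fd(0)$ in $\BR^N_-$ and that, on the interface,
\begin{alignat*}2
&\jump{u_{0j}}=h_j(0)&\quad&\text{if }2/p+1/q<2,\\
&\jump{T_{jN}(\bu_0)}=g_j(0),\quad
T_{+NN}(\bu_{0+})=\rho_+m^{-1}\Delta'\eta_0+g_N(0)&&\text{if }2/p+1/q<1.
\end{alignat*}
Then problem \eqref{bulk}, \eqref{int}, \eqref{ini} has a unique solution, and
\[
\CI(\infty)\le C\,\mathbb D
\]
with $C=C(N,p,q,\fp,m)$. Moreover, for all $T>0$,
\begin{equation}\label{poly}
\begin{split}
\|\bu_\pm\|_{\BE_\pm((0,T))}+\|\pd_t\eta\|_{L_p((0,T),W^s_q)}&\le C(1+T)\mathbb D,\\
\|\eta\|_{L_p((0,T),W^{s+1}_q)}&\le C(1+T)^2\mathbb D .
\end{split}
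\end{equation}
\end{thm}

It is a consequence of the following uniform result, in which
$\pd_t^{1/2}$ is the Fourier multiplier with symbol $(i\tau)^{1/2}$.

\begin{thm}\label{thm2}
Let $1<p,q<\infty$, $m\ge0$ and $\fp\in K$, where $K\subset(0,\infty)^5$ is
compact. Assume \eqref{data}, $\Fd(0)=0$, $\bh(0)=0$, and that $\bg$, extended
by zero to $t<0$, belongs to $\BG(\BR)^N$. Then problem \eqref{bulk},
\eqref{int} with zero initial data has a unique solution, and for
$0<T\le\infty$
\begin{equation}\label{main}
\CI(T)\le C\Bigl\|\,\|(\bff_\pm,\nabla\fd,\pd_t\Fd,\nabla g_-,
\pd_t^{1/2}\bg,\nabla\bg,\pd_t\bh,\nabla^2\bh)\|_q
+\langle d\rangle_m\Bigr\|_{L_p(0,T)} .
\end{equation}
The constant $C$ depends only on $N,p,q$ and $K$. For fixed data with $d=0$,
the tuple $(\pd_t\bu_\pm,\nabla^2\bu_\pm,\nabla\pi)\in L_p(\BR_+,L_q)$ depends
continuously on $(\fp,m)\in(0,\infty)^5\times[0,\infty)$.
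\end{thm}

In particular, the solutions converge in the maximal regularity norm of
$(\bu_\pm,\pi)$ over $(0,\infty)$ when $\rho_--\rho_+\to0$, or when
$\sigma\to\infty$.

\begin{cor}\label{cor}
In Theorem \ref{thm1}, let all the data in \eqref{data} vanish. Then, for $t>0$,
\[
\|\bu_\pm(t)\|_q+t\bigl(\|(\pd_t\bu_\pm,\nabla^2\bu_\pm,\nabla\pi)(t)\|_q
+[\kappa(t)]_{s-1}+[\pd_t\eta(t)]_s\bigr)\le C\,\mathbb D_0,
\]
where $\mathbb D_0=\|(\bu_{0+},\bu_{0-})\|_q+\langle\eta_0\rangle_m$ and $C$
does not depend on $m$. If $k\in\{0,1\}$, $q\le r\le\infty$ and
$\beta=k+N(1/q-1/r)<2$, then
$\|\nabla^k\bu_\pm(t)\|_r\le Ct^{-\beta/2}\mathbb D_0$.
\end{cor}

\begin{remark}
(1) In \cite{S} it is assumed that $\rho_+\ne\rho_-$ and $T<\infty$, and the
solution is bounded by $Ce^{\gamma t}$ times the data, where $\gamma$ has to be
large. Our data classes are also wider. We need no time regularity of $g_-$,
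and $\BG$ contains the class $W^1_p(W^{-1}_q)\cap L_p(W^1_q)$ of \cite{S} by the
mixed derivative theorem. Data given on $(0,T)$, $T\ge1$, are covered by
extending them.

(2) The two lines excluded in Theorem \ref{thm1} are the usual ones, on which
the traces in the compatibility conditions just fail to exist.
Theorem \ref{thm2} has no such restriction.

(3) The factor $1+T$ for $\bu_\pm$ in \eqref{poly} is optimal. To see this, take
$\bu_+=\varphi(x/\sqrt T,t/T)$ with
$\varphi\in C_c^\infty(\BR^N_+\times(0,1))^N$, and let the other unknowns vanish.
\end{remark}

\begin{remark}
Compressible-incompressible flows without phase transition were studied by
Denisova \cite{Den} and by Kubo, Shibata and Soga \cite{KSS}, whose interface
conditions correspond to $m=0$, $\rho_+=\rho_-$. For two incompressible phases
with phase transition see Pr\"uss, Shimizu and Wilke \cite{PSW} and the book
\cite{PS}. After \cite{S}, Watanabe treated a Korteweg type gas. He constructed
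$\CR$-bounded solution operators for distinct densities and large resolvent
parameters \cite{W1,W2}, and global solutions in bounded domains, where the
semigroup is exponentially stable \cite{W3}. We know of no earlier estimate on
$(0,\infty)$ for \eqref{bulk}, \eqref{orig}, and of none that is uniform in
$\rho_--\rho_+$.

For incompressible fluids of infinite depth with surface tension and gravity,
the zeros of the boundary symbol approach the origin tangentially to the
imaginary axis, so that no sector with vertex $0$ containing the closed right
half-plane is free of them; see Saito and Shibata \cite{SaS}, and Saito
\cite{Sa} for two phases. The present problem behaves differently. The gas
contributes a term of size $|\xi'|^2\lambda^{-1/2}$ to the boundary symbol,
and this moves the low frequency zeros to the directions
$\arg\lambda=\pm2\pi/3$.

Our results concern the linear system of \cite{S}, in which the variation of
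the gas density has been omitted. We make no claim about the nonlinear problem,
for which a loss of derivatives is pointed out in \cite{W1}.
\end{remark}

\noindent\textbf{Notation.} The symbol $\|\cdot\|_q$ denotes the $L_q$ norm
over the domain of the function; for a tuple the norms are added. We write
$x=(x',x_N)$ and $\bg'=(g_1,\dots,g_{N-1})$. A hat denotes the Fourier
transform in $x'$, with covariable $\xi'$, and $A=|\xi'|$. A function of
$\xi'$ and its Fourier multiplier operator are denoted by the same letter.
Square roots are principal values. We use
$[f]_a^q=\sum_{k\in\mathbb Z}2^{kaq}\|\Delta_kf\|_q^q$, with the Littlewood--Paley
blocks $\Delta_k$, and the trace inequality
\begin{equation}\label{trace}
[f|_{x_N=0}]_{k-1/q}\le C\|\nabla^kf\|_q\qquad(f\in W^k_q(\BR^N_\pm),\ k=1,2).
\end{equation}

Sect.~2 states the results on the resolvent problem and reduces it to a problem
with interface data only. Sect.~3 solves the latter explicitly, and Sect.~4
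estimates the multipliers that occur. Sect.~5 contains the key lower bound for
the Lopatinski determinant. The resolvent theorems are proved in Sect.~6 and
the results above in Sect.~7.

\section{Main results for the resolvent problem}

We consider
\begin{equation}\label{res}
\begin{gathered}
\rho_\pm\lambda\bu_\pm-\DV\bT_\pm=\bff_\pm\ \text{ in }\BR^N_\pm,\qquad
\dv\bu_-=\fd=\dv\Fd\ \text{ in }\BR^N_-,\\
\jump{T_{jN}}=g_j,\quad \jump{u_j}=h_j,\quad
T_{+NN}=\rho_+\kappa+g_N,\quad T_{-NN}=\rho_-\kappa+g_-,\\
\lambda\eta-\jump{\rho u_N}=h_N+d,\qquad \Delta'\eta=m\kappa .
\end{gathered}
\end{equation}
Here $\bff_\pm,\Fd\in L_q$, $\fd,g_-,\bg\in W^1_q$, $\bh\in W^2_q$ and
$d\in W^s_q$, on the same domains as in \eqref{data}. Solutions are sought with
$\bu_\pm\in W^2_q$, $\pi\in\Pi_q$, $\eta\in W^{s+1}_q$ and
$\kappa\in W^{s-1}_q$. Set
\[
\Sigma_\epsilon=\{\lambda\in\BC\setminus\{0\}\mid|\arg\lambda|<\pi-\epsilon\},
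\qquad
\Sigma_{\epsilon,\lambda_0}=\{\lambda\in\Sigma_\epsilon\mid|\lambda|>\lambda_0\}.
\]
For $m>0$ let
\[
\ell=A+m^{-1/3}A^{2/3},\qquad
(\CE_md)(\cdot,x_N)=\ell^2e^{-x_N\ell}d\quad(x_N>0),
\]
and let $\CE_0=0$. Lemma \ref{ext} will show that
$\|\CE_md\|_q\le C\langle d\rangle_m$. We collect the data in
\[
\bF_\lambda=(\bff_\pm,\nabla\fd,\lambda\Fd,\nabla g_-,\lambda^{1/2}\bg,\nabla\bg,
\lambda\bh,\nabla^2\bh,\CE_md),
\]
an element of a product $\mathcal X_q$ of $L_q$ spaces. Likewise we put
$G_\lambda\bu=(\lambda\bu,\lambda^{1/2}\nabla\bu,\nabla^2\bu)$, and
$\mathcal Y_q$ is the product of $L_q$ spaces containing
$(G_\lambda\bu_\pm,\nabla\pi)$.

\begin{dfn}
A set $\mathcal T$ of bounded operators from $X$ to $Y$ is \emph{$\CR$-bounded} if
\[
\Bigl\|\sum r_kT_kx_k\Bigr\|_{L_q((0,1),Y)}\le
C\Bigl\|\sum r_kx_k\Bigr\|_{L_q((0,1),X)}
\]
for all finite families $T_k\in\mathcal T$, $x_k\in X$, where $r_k$ are the
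Rademacher functions. The least such $C$ is its \emph{$\CR$-bound}.
\end{dfn}

In \eqref{defeps} we shall define an angle $\epsilon_*(\fp)$, independent of
$N$, $q$ and $m$, in terms of the zeros of an explicit algebraic function.
Put $\epsilon_*(K)=\sup_{\fp\in K}\epsilon_*(\fp)$.

\begin{thm}\label{thmR}
Let $1<q<\infty$, let $K\subset(0,\infty)^5$ be compact and let $\fp\in K$. Then
$\pi/3\le\epsilon_*(K)<\pi/2$. Consider either of the following cases:
\begin{itemize}
\item[\rm(i)] $\epsilon_*(K)<\epsilon<\pi/2$, $m\ge0$ and $\Lambda=\Sigma_\epsilon$;
\item[\rm(ii)] $0<\epsilon<\pi/2$, $m>0$ and
$\Lambda=\Sigma_{\epsilon,c_0/m^2}$, with a suitable $c_0=c_0(\epsilon,K)$.
\end{itemize}
Then \eqref{res} has a unique solution for every $\lambda\in\Lambda$, and
\[
(G_\lambda\bu_\pm,\nabla\pi)=\CS(\lambda)\bF_\lambda
\]
with a holomorphic family $\CS(\lambda):\mathcal X_q\to\mathcal Y_q$. The sets
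$\{(\lambda\pd_\lambda)^k\CS(\lambda)\mid\lambda\in\Lambda\}$, $k=0,1$, have
$\CR$-bounds depending only on $N,q,\epsilon$ and $K$.
\end{thm}

Case (ii) is the range of \cite[Theorem 2.2]{S}, now with the dependence of
$\lambda_0$ on $\sigma$ and $\delta$ made explicit. Case (i) is sharp in two
respects.

\begin{thm}\label{sharp}
Fix $\fp$ and $m>0$, and consider solutions of \eqref{res} in which $d$ is the
only nonzero datum.
\begin{itemize}
\item[\rm(1)] If $\epsilon<\epsilon_*(\fp)$, no estimate
$\|G_\lambda\bu_+\|_q\le C\langle d\rangle_m$ holds for all
$\lambda\in\Sigma_\epsilon$.
\item[\rm(2)] If $2s/3<a\le s$, no estimate
$\|G_\lambda\bu_+\|_q\le C([d]_s+[d]_a)$ holds for all $\lambda>0$.
\end{itemize}
\end{thm}

We use the following known form of the Mikhlin theorem.

\begin{lem}[\cite{ES}]\label{mik}
Let $1<q<\infty$. A family of smooth functions $a$ on $\BR^n\setminus\{0\}$
with uniform bounds $|\pd^\alpha a(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ defines
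an $\CR$-bounded set of Fourier multipliers on $L_q(\BR^n)$. Its $\CR$-bound
depends only on $n$, $q$ and finitely many $C_\alpha$.
\end{lem}

By Fubini's theorem, such families with $n=N-1$ are also $\CR$-bounded on
$L_q(\BR^N_\pm)$. We write $X\prec Y$ if $X=S(\lambda)Y$ for a holomorphic
family $S(\lambda)$, $\lambda\in\Lambda$, acting between products of $L_q$
spaces, whose $\CR$-bound depends only on $N,q,\epsilon,K$. This relation is
transitive and is preserved by sums. All families below are bounded and have
holomorphic symbols, so their holomorphy follows by pairing with test
functions.

For example, let $f\in W^2_q(\BR^N_\pm)$ and let $\tilde f$ be its extension to
$\BR^N$ by higher order reflection. Then
$(\lambda-\Delta)\tilde f\prec(\lambda f,\nabla^2f)$. Applying Lemma \ref{mik}
to $\lambda^{1/2}\nabla(\lambda-\Delta)^{-1}$, we get
\begin{equation}\label{mixed}
G_\lambda f\prec(\lambda f,\nabla^2f).
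\end{equation}

We now remove the interior data. For a vector field $\bff$ on a half-space, let
$\bff^e$ be its extension with odd tangential components and even normal
component. For a scalar $f$, let $f^o$ be its odd extension. Let $\CQ$ be the
multiplier on $\BR^N$ with symbol $\xi\xi^\top/|\xi|^2$; it preserves the
parities of $\bff^e$.

First put $\bv=\CQ\Fd^e$. If $\varphi\in C_c^\infty(\BR^N)$, then
$\varphi(x)-\varphi(x',-x_N)$ vanishes on the interface, and it follows that
$\dv\Fd^e=\fd^o$. Hence
\[
\dv\bv=\fd^o,\qquad \nabla\bv=\nabla^2\Delta^{-1}\fd^o,\qquad
\pd_j\nabla\bv=\nabla^2\Delta^{-1}(\pd_j\fd)^o\quad(j<N).
\]
In $\BR^N_-$ the remaining second derivatives are
$\pd_N^2v_j=\pd_j\pd_Nv_N$ and
$\pd_N^2v_N=\pd_N\fd-\sum_{j<N}\pd_j\pd_Nv_j$. So \eqref{mixed} gives
$G_\lambda\bv\prec\bF_\lambda$ in $\BR^N_-$. The pressure
$\pi_1=2\mu_-\pd_Nv_N-g_-$ satisfies $\nabla\pi_1\prec\bF_\lambda$ and
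$T_{-NN}(\bv,\pi_1)=g_-$.

Next put $\tilde\bff_-=\bff_--\rho_-\lambda\bv+\DV\bT_-(\bv,\pi_1)$ and define on $\BR^N$
\begin{align*}
\bw_+&=(\rho_+\lambda-\mu_+\Delta)^{-1}(\bI-\CQ)\bff_+^e
+(\rho_+\lambda-(\mu_++\nu_+)\Delta)^{-1}\CQ\bff_+^e,\\
\bw_-&=(\rho_-\lambda-\mu_-\Delta)^{-1}(\bI-\CQ)\tilde\bff_-^e,\qquad
\nabla\pi_2=\CQ\tilde\bff_-^e .
\end{align*}
Lemma \ref{mik} gives $(G_\lambda\bw_\pm,\nabla\pi_2)\prec\bF_\lambda$. We can
choose $\pi_2$ odd in $x_N$. Since $\pd_Nw_{-N}$ is odd as well,
$T_{-NN}(\bw_-,\pi_2)=0$ on the interface.

Subtract $\bw_+$, $\bv+\bw_-$ and $\pi_1+\pi_2$ from the unknowns. This changes
$\bh$ by linear combinations of the components of $\bw_+$ and of the mirror
image of $\bv+\bw_-$, and it changes $\bg$ by their first derivatives. The new
data satisfy $(\lambda^{1/2}\bg,\nabla\bg,G_\lambda\bh)\prec\bF_\lambda$.
It therefore suffices to treat the case
\begin{equation}\label{red}
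\bff_\pm=0,\qquad\Fd=0,\qquad\fd=0,\qquad g_-=0 .
\end{equation}

\section{Solution formulas}

Assume \eqref{red}, and fix $\lambda\in\BC\setminus(-\infty,0]$ and
$\xi'\ne0$. We move both phases to $y>0$ by setting
\[
(\bz_+,w_+)(y)=(\hat\bu'_+,\hat u_{+N})(\xi',y),\qquad
(\bz_-,w_-)(y)=(\hat\bu'_-,-\hat u_{-N})(\xi',-y).
\]
This reflection preserves the normal stress and reverses the tangential stress.
Let $\be=\xi'/A$, $v_\pm=i\be\cdot\bz_\pm$ and
$\bz^\perp=\bz-(\be\cdot\bz)\be$, so that $\bz=-i\be v+\bz^\perp$. Put
\begin{gather*}
\theta_+=\frac{\mu_+}{\mu_++\nu_+}\in(0,1),\qquad\theta_-=0,\\
B_\pm=\Bigl(\frac{\rho_\pm\lambda}{\mu_\pm}+A^2\Bigr)^{1/2},\qquad
L_\pm=\Bigl(\theta_\pm\frac{\rho_\pm\lambda}{\mu_\pm}+A^2\Bigr)^{1/2}.
\end{gather*}
In particular $L_-=A$.

We first treat one phase, dropping the subscripts and writing a dot for
$d/dy$. The equations become $\ddot\bz^\perp=B^2\bz^\perp$ and
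\begin{equation}\label{ode}
\begin{gathered}
\rho\lambda v=\dot\ft-A(2\mu Av+\varpi),\qquad \rho\lambda w=\dot\fn+A\ft,\\
\ft=\mu(\dot v-Aw),\qquad \fn=2\mu\dot w+\varpi .
\end{gathered}
\end{equation}
In the gas, $\varpi=(\nu_+-\mu_+)(Av+\dot w)$. In the liquid,
$\varpi=-\hat\pi(\xi',-y)$ and $Av+\dot w=0$. In both phases \eqref{ode} has
the decaying solutions
\begin{alignat*}2
(v,w)&=(A,L)e^{-Ly},&\qquad(\ft,\fn)&=-\mu(2AL,\,B^2+A^2)e^{-Ly},\\
(v,w)&=(B,A)e^{-By},&(\ft,\fn)&=-\mu(B^2+A^2,\,2AB)e^{-By}.
\end{alignat*}
Their pressures in the liquid are $\rho\lambda e^{-Ay}$ and $0$. We prescribe
$v(0)=a$ and $\fn(0)=-b$. The coefficients of the two solutions are then
$\alpha=(b-2\mu Aa)/(\rho\lambda)$ and $(a-A\alpha)/B$. Define
\begin{equation}\label{QRE}
Q=\frac{L+\theta B}{\mu B(B+L)},\qquad R=A\Bigl(\frac1B-2\mu Q\Bigr),\qquad
E=\mu\frac{B^2+A^2}B+2\mu AR,
\end{equation}
and
\begin{equation}\label{defM}
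M(y)=\frac{e^{-Ly}-e^{-By}}{B-L}=y\int_0^1e^{-(tB+(1-t)L)y}\,dt,\qquad
\dot M=e^{-By}-LM .
\end{equation}
Since $B^2-L^2=(1-\theta)\rho\lambda/\mu$ and $LB-A^2=\rho\lambda BQ$, we obtain
\begin{equation}\label{sol}
\begin{gathered}
v=ae^{-By}+\gamma AM(y),\qquad w=(Ra+Qb)e^{-By}+\gamma LM(y),\\
\gamma=\frac{(1-\theta)(b-2\mu Aa)}{\mu(B+L)} .
\end{gathered}
\end{equation}
The pressure in the liquid is $(b-2\mu Aa)e^{-Ay}$. The boundary values are
\begin{equation}\label{bv}
-\ft(0)=Ea-Rb,\qquad w(0)=Ra+Qb .
\end{equation}

We now couple the phases. Below, $\hat\bg$ and $\hat\bh$ are evaluated at
$x_N=0$. The transversal parts are $\bz_\pm^\perp=\bk_\pm e^{-B_\pm y}$ with
\begin{equation}\label{perp}
\bk_+=\frac{\hat\bg'^\perp-\mu_-B_-\hat\bh'^\perp}{\mu_+B_++\mu_-B_-},\qquad
\bk_-=\bk_++\hat\bh'^\perp .
\end{equation}
With $P=-\hat\kappa$, the conditions on $\jump{u_j}$, $T_{\pm NN}$ and
$\Delta'\eta$ give
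\begin{equation}\label{ab}
a_-=a_++i\be\cdot\hat\bh',\quad b_+=\rho_+P-\hat g_N,\quad b_-=\rho_-P,\quad
\hat\eta=mP/A^2 .
\end{equation}
The two remaining conditions are
\[
-\ft_+(0)-\ft_-(0)=i\be\cdot\hat\bg',\qquad
\lambda\hat\eta+\rho_+w_+(0)+\rho_-w_-(0)=\hat h_N+\hat d .
\]
By \eqref{bv} they read
\begin{equation}\label{sys}
\begin{pmatrix}E_0&-R_0\\R_0&m\lambda A^{-2}+Q_0\end{pmatrix}
\begin{pmatrix}a_+\\P\end{pmatrix}
=\begin{pmatrix}\Gamma_1\\\Gamma_2+\hat d\end{pmatrix},
\end{equation}
where
\begin{gather*}
E_0=E_++E_-,\qquad R_0=\rho_+R_++\rho_-R_-,\qquad Q_0=\rho_+^2Q_++\rho_-^2Q_-,\\
\Gamma_1=i\be\cdot(\hat\bg'-E_-\hat\bh')-R_+\hat g_N,\qquad
\Gamma_2=\hat h_N-\rho_-R_-\,i\be\cdot\hat\bh'+\rho_+Q_+\hat g_N .
\end{gather*}
Set
\[
Z=Z(\lambda,A)=Q_0+\frac{R_0^2}{E_0},\qquad \Phi=\frac{A^2Z}{m\lambda+A^2Z}.
\]
The Lopatinski determinant of \eqref{sys} is $E_0(m\lambda A^{-2}+Z)$. Where
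the denominators do not vanish, the solution is
\begin{equation}\label{P}
P=\frac\Phi Z\Bigl(\Gamma_2-\frac{R_0}{E_0}\Gamma_1+\hat d\Bigr),\qquad
a_+=\frac{\Gamma_1+R_0P}{E_0}.
\end{equation}

\section{Estimates of the multipliers}

Let $0<\epsilon<\pi/2$, and put $\omega=|\lambda|^{1/2}+A$ and
$\Omega=(\lambda+A^2)^{1/2}$. For a positive weight $W=W(\lambda,A)$, let
$\bM(W)$ consist of the functions $a(\lambda,\xi')$ which are holomorphic in
$\lambda\in\Lambda$, smooth in $\xi'\ne0$, and satisfy
\[
|\pd_{\xi'}^\alpha a|\le C_\alpha WA^{-|\alpha|}\qquad\text{for all }\alpha .
\]
When $a$ and $W$ depend on further variables, such as $y$, $m$ or $\fp\in K$,
the constants must be independent of them. The Leibniz rule and the chain rule
give the following.
\begin{itemize}
\item[(a)] $\bM(W_1)\bM(W_2)\subset\bM(W_1W_2)$.
\item[(b)] If $a\in\bM(W)$ and $|a|\ge cW$, then $1/a\in\bM(1/W)$. If in
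addition $a$ omits $(-\infty,0]$, then $a^{1/2}\in\bM(W^{1/2})$.
\item[(c)] If $a\in\bM(W)$ and $\re a\ge cW$, then
$e^{-ya}\in\bM(e^{-cyW/2})$ for $y>0$.
\end{itemize}
For $t>0$ and $\lambda\in\Sigma_\epsilon$ we have
$t\lambda+A^2\in\Sigma_\epsilon$ and
$|t\lambda+A^2|\ge\sin(\epsilon/2)(t|\lambda|+A^2)$. Hence $\Omega$, $B_\pm$ and
$L_+$ belong to $\bM(\omega)$, and their real parts are at least $c\omega$. Also
$A\in\bM(A)$ and $\be\in\bM(1)$. Therefore
\begin{equation}\label{orders}
E_\pm\in\bM(\omega),\qquad R_\pm,\ A/L_\pm\in\bM(1),\qquad
Q_\pm\in\bM(\omega^{-1}).
\end{equation}

A function is called \emph{band-limited} if its Fourier transform in $x'$ is
supported in a compact subset of $\BR^{N-1}\setminus\{0\}$. Such functions are
dense in $W^k_q(\BR^N_+)$ and in $W^s_q(\BR^{N-1})$, and our symbols act on them
by convolution with Schwartz functions. The next lemma follows the standard
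combination of Volevich's identity with a kernel bound; compare
\cite{S,SS} and \cite{DHP03}.

\begin{lem}\label{poisson}
Let $V(y)$ be one of $e^{-B_\pm y}$ and $L_\pm M_\pm(y)$, multiplied by an
element of $\bM(1)$. For band-limited $f\in W^1_q(\BR^N_+)$ put
$u(\cdot,y)=V(y)f(\cdot,0)$. Then
$G_\lambda u\prec(\Omega^2f,\Omega\pd_Nf)$.
\end{lem}

\begin{proof}
Let $W=\omega$ in the gas and $W=A$ in the liquid. For $0\le t\le1$, the symbol
$tB+(1-t)L$ lies in $\bM(t\omega+W)$ and has real part at least
$c(t\omega+W)$. By \eqref{defM} and (c), $M(y)\in\bM(\omega^{-1}e^{-cWy})$.
Hence $\Omega LM(y)$ and $\Omega e^{-By}$ belong to $\bM(1/y)$. By \eqref{defM},
the operator $\Omega^{-1}\pd_y$ preserves the span of $e^{-By}$ and $LM(y)$ over
$\bM(1)$. Thus
\[
V_k(y):=\Omega^{1-k}\pd_y^kV(y)\in\bM(1/y)\qquad(k=0,1,2,3).
\]
Write $V(y)f(\cdot,0)=-\int_0^\infty\pd_z\{V(y+z)f(\cdot,z)\}\,dz$. For
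$k=0,1,2$ this gives
\[
\Omega^{2-k}\pd_y^ku(\cdot,y)=-\int_0^\infty\bigl\{V_{k+1}(y+z)\,\Omega^2f(\cdot,z)
+V_k(y+z)\,\Omega\pd_Nf(\cdot,z)\bigr\}\,dz .
\]
By Lemma \ref{mik}, the set $\{yV_k(\lambda,y)\mid\lambda\in\Lambda,\ y>0\}$ is
$\CR$-bounded on $L_q(\BR^{N-1})$. So, for $\lambda_n\in\Lambda$ and
$F_n\in L_q(\BR^N_+)$, and with norms in $L_q((0,1)\times\BR^{N-1})$,
\[
\Bigl\|\sum_nr_n\int_0^\infty V_k(\lambda_n,y+z)F_n(\cdot,z)\,dz\Bigr\|
\le C\int_0^\infty\Bigl\|\sum_nr_nF_n(\cdot,z)\Bigr\|\frac{dz}{y+z}.
\]
The kernel $1/(y+z)$ is bounded on $L_q(0,\infty)$ by Hilbert's inequality, so
these integral operators are $\CR$-bounded. It remains to note that
$\lambda^{1/2}/\Omega$ and $\xi_j/\Omega$ belong to $\bM(1)$.
\end{proof}

\begin{lem}\label{ext}
For $m>0$ and $d\in W^s_q(\BR^{N-1})$ we have
$\|\CE_md\|_q\le C_{N,q}\langle d\rangle_m$.
\end{lem}

\begin{proof}
Let $\ell_k$ be the value of $\ell$ at $A=2^k$, and let $d_k=\|\Delta_kd\|_q$.
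Then $2^{2/3}\le\ell_{k+1}/\ell_k\le2$. Since $\ell\in\bM(\ell)$, rule (c) and
the Mikhlin theorem yield
$\|(\CE_md)(\cdot,z)\|_q\le C\sum_k\ell_k^2e^{-cz\ell_k}d_k$. By H\"older's
inequality, the $q$-th power of this sum is at most
\[
\Bigl(\sum_k(z\ell_k)^{\frac1{2(q-1)}}e^{-cz\ell_k}\Bigr)^{q-1}
\sum_k(z\ell_k)^{-1/2}e^{-cz\ell_k}\ell_k^{2q}d_k^q .
\]
The first factor is bounded independently of $z$ and $m$. Integration over
$z>0$ gives $C\sum_k\ell_k^{2q-1}d_k^q$. As $2q-1=sq$, this is at most
$C\langle d\rangle_m^q$.
\end{proof}

\section{The Lopatinski determinant}

An energy identity is used in \cite[Sect.~5]{S} to show that the determinant of
the problem without surface tension does not vanish. We use it to control the
argument of $Z$, which gives a bound for every $m$ at once.

\begin{lem}\label{Z}
Let $\lambda\in\BC\setminus(-\infty,0)$, $A\ge0$ and $(\lambda,A)\ne(0,0)$. Then
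$E_0\ne0$ and $Z\ne0$. If $\re\lambda\ge0$, then $\re Z>0$. Moreover,
\begin{equation}\label{ends}
Z(0,A)>0,\qquad Z(\lambda,0)=\rho_+^{3/2}(\mu_++\nu_+)^{-1/2}\lambda^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
The expressions \eqref{QRE} are continuous on the set in question. For
$\lambda=0$ they are
\[
E=2\mu(1-\theta)A>0,\qquad R=-\theta,\qquad Q=\frac{1+\theta}{2\mu A}>0 .
\]
For $A=0$ they are $E=\mu B$, $R=0$ and $Q=\theta^{1/2}/(\mu B)$. This settles
both cases and proves \eqref{ends}.

Let $\lambda\ne0$ and $A>0$. Multiply the equations \eqref{ode} by $\bar v$ and
$\bar w$ and integrate by parts. This gives
\begin{multline*}
-\ft(0)\bar a+b\,\overline{w(0)}=\rho\lambda\int_0^\infty(|v|^2+|w|^2)\,dy\\
+\int_0^\infty\bigl(\mu|\dot v-Aw|^2+\mu|Av-\dot w|^2+\nu_+|Av+\dot w|^2\bigr)\,dy ,
\end{multline*}
where the last term of the integrand vanishes in the liquid. If the second
integral is zero, then $Av=\dot w=0$, so $v=w=0$ and $a=b=0$. Hence, unless all
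$a_\pm,b_\pm$ vanish,
\begin{equation}\label{energy}
\sum_\pm\bigl(-\ft_\pm(0)\bar a_\pm+b_\pm\overline{w_\pm(0)}\bigr)=\lambda X+Y
\qquad\text{with }X,Y>0 .
\end{equation}
The right side is nonzero, and its real part is positive if $\re\lambda\ge0$.
For $a_\pm=1$ and $b_\pm=0$, the left side is $E_0$ by \eqref{bv}. Thus
$E_0\ne0$. Now take $a_\pm=R_0/E_0$ and $b_\pm=\rho_\pm$. Then
$\ft_+(0)+\ft_-(0)=0$ and $\sum_\pm\rho_\pm w_\pm(0)=Z$, so the left side of
\eqref{energy} is $\overline Z$.
\end{proof}

Under the scaling $(\lambda,A)\mapsto(t^2\lambda,tA)$, the functions $E_0$ and
$Z$ are homogeneous of degrees $1$ and $-1$. By Lemma \ref{Z} and compactness,
$|E_0|\simeq\omega$ and $|Z|\simeq\omega^{-1}$ for
$\lambda\in\Sigma_\epsilon$ and $\fp\in K$, whatever $\epsilon>0$ is. With
\eqref{orders} this yields
\begin{equation}\label{Zord}
1/E_0,\ Z\in\bM(\omega^{-1}),\qquad 1/Z\in\bM(\omega).
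\end{equation}
We define the critical angle by
\begin{equation}\label{defeps}
\epsilon_*(\fp)=\sup\{\pi-|\arg\lambda|\mid\lambda\notin(-\infty,0],\
\lambda+A^2Z(\lambda,A)=0\text{ for some }A>0\}.
\end{equation}

\begin{lem}\label{lop}
We have $\pi/3\le\epsilon_*(K)<\pi/2$. In both cases of Theorem \ref{thmR},
\begin{equation}\label{low}
|m\lambda+A^2Z|\ge c\,(m|\lambda|+A^2/\omega)\qquad(\lambda\in\Lambda,\ A>0)
\end{equation}
with $c=c(\epsilon,K)>0$. Consequently $\Phi\in\bM(1)$, and for $m>0$ also
\begin{equation}\label{Phi}
\Omega^2\Phi/\ell^2\in\bM(1),\qquad\Omega\Phi/\ell\in\bM(1).
\end{equation}
\end{lem}

\begin{proof}
Put $\vartheta=\arg\lambda$, $r=|\lambda|^{1/2}/\omega$ and
$\Theta=e^{i\vartheta}|Z|/Z$. By homogeneity, $\Theta$ depends only on
$(\vartheta,r,\fp)$. By Lemma \ref{Z}, it is continuous on
$(-\pi,\pi)\times[0,1]\times K$, and by \eqref{ends}
\begin{equation}\label{Th}
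\Theta=e^{i\vartheta}\ \text{ at }r=0,\qquad
\Theta=e^{3i\vartheta/2}\ \text{ at }r=1 .
\end{equation}
Scaling by $t$ multiplies $\lambda/(A^2Z)$ by $t$. Hence, for each $m>0$, the
arguments of the zeros of $m\lambda+A^2Z$ are exactly those $\vartheta$ for
which $\Theta=-1$ at some $r\in(0,1)$.

If $|\vartheta|\le\pi/2$, then $\re Z>0$ for all $r\in[0,1]$, so
$\Theta\ne-1$. By compactness this persists for slightly larger $|\vartheta|$,
uniformly in $\fp\in K$. Thus $\epsilon_*(K)<\pi/2$.

Next fix a small $\beta>0$ and let $r<1$ be close to $1$. By \eqref{Th}, on the
interval $|\vartheta-2\pi/3|\le\beta$ the real part of $\Theta$ is negative and
its imaginary part changes sign. So $\Theta=-1$ somewhere on it. Letting
$\beta\to0$, we get $\epsilon_*(\fp)\ge\pi/3$.

To prove \eqref{low} we use the elementary inequality
\[
|m\lambda+A^2Z|=\bigl|m|\lambda|\Theta+A^2|Z|\bigr|
\ge\tfrac12|1+\Theta|\,(m|\lambda|+A^2|Z|).
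\]
In case (i), $\Theta\ne-1$ on the compact set where
$|\vartheta|\le\pi-\epsilon$, $0\le r\le1$ and $\fp\in K$. For $0<r<1$ this is
the definition of $\epsilon_*$. For $r=0,1$ it follows from \eqref{Th}, because
$\pi-\epsilon<2\pi/3$. Hence $|1+\Theta|\ge c$.

In case (ii), \eqref{Th} provides $r_0>0$ such that $|1+\Theta|\ge c$ for
$r\le r_0$. For $r\ge r_0$ we have
$m|\lambda|\ge r_0^2m|\lambda|^{1/2}A^2/\omega$. This is at least $2A^2|Z|$ if
$m^2|\lambda|>c_0$ and $c_0$ is large. Thus \eqref{low} holds in both cases.

By \eqref{Zord}, \eqref{low} and rules (a), (b),
\[
\Phi\in\bM(\phi),\qquad \phi=\frac{A^2}{A^2+m|\lambda|\omega}\le1 .
\]
We claim that $\omega^2\phi\le4\ell^2$. If $|\lambda|^{1/2}\le A$, this follows
from $\omega\le2A$. Otherwise $|\lambda|\ge\omega^2/4$, and
$A^2+m\omega^3\ge A^{2/3}m^{2/3}\omega^2$ gives
$\omega^2\phi\le4m^{-2/3}A^{4/3}$. The claim follows. It also implies
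$\omega\phi\le\omega\phi^{1/2}\le2\ell$, and so \eqref{Phi} holds.
\end{proof}

\section{Proofs of Theorems \ref{thmR} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{thmR}]
\emph{Existence.} We may assume \eqref{red}. Suppose first that $\bg$, $\bh$
and $d$ are band-limited. By Lemmas \ref{Z} and \ref{lop}, the formulas of
Sect.~3 define a solution. By \eqref{perp}, \eqref{ab}, \eqref{P},
\eqref{orders}, \eqref{Zord} and $\Phi\in\bM(1)$, the quantities $\bk_\pm$,
$a_\pm$ and $b_\pm/\Omega$ are linear combinations, with coefficients in
$\bM(1)$, of the Fourier transforms of the boundary values of
\[
f=h_J,\qquad f=\Omega^{-1}g_J\quad(J=1,\dots,N),\qquad f=\Phi e^{-x_N\ell}d .
\]
The last function is absent if $m=0$. By \eqref{sol}, each component of
$\bu_+$ and of the mirror image of $\bu_-$ is then a finite sum of terms of the
form treated in Lemma \ref{poisson}.

We check that $(\Omega^2f,\Omega\pd_Nf)\prec\bF_\lambda$ in each case. For the
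first two we use $\Omega^2=\lambda-\Delta'$, \eqref{mixed}, Lemma \ref{mik} and
\[
\Omega F=\frac{\lambda^{1/2}}\Omega\,\lambda^{1/2}F
-\sum_{j<N}\frac{i\xi_j}\Omega\,\pd_jF
\qquad(F=\pd_Nh_J\text{ or }F=g_J).
\]
For the third,
\[
\Omega^2f=\frac{\Omega^2\Phi}{\ell^2}\,\CE_md,\qquad
\Omega\pd_Nf=-\frac{\Omega\Phi}\ell\,\CE_md,
\]
and \eqref{Phi} applies. Hence $G_\lambda\bu_\pm\prec\bF_\lambda$. The momentum
equation gives $\nabla\pi\prec\bF_\lambda$. The operators obtained are defined
on all of $\mathcal X_q$ and do not depend on the data.

General data are approximated by band-limited ones, with $\lambda$ fixed. By
Lemma \ref{ext} and the estimate just proved, $\bu_\pm$ converges in $W^2_q$
and $\nabla\pi$ in $L_q$. The interface conditions then show that $\kappa$ and
$\pi|_{x_N=0}$ converge in $W^{s-1}_q$ and $\eta$ in $W^s_q$. As
$\Delta'\eta=m\kappa$, $\eta$ converges in $W^{s+1}_q$. The limit is the
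required solution.

The construction also works for a slightly smaller $\epsilon$. In case (ii) we
then double $c_0$. So for some fixed $\beta>0$
\[
\lambda\CS'(\lambda)=\frac1{2\pi i}\oint_{|z|=\beta}
\CS(\lambda(1+z))\,\frac{dz}{z^2}\qquad(\lambda\in\Lambda).
\]
Averages of an $\CR$-bounded family are $\CR$-bounded, which gives the case $k=1$.

\emph{Uniqueness.} Let $(\bu_\pm,\pi,\eta,\kappa)$ be a solution with zero data.
Given $\bff^*_\pm\in L_{q'}$, $q'=q/(q-1)$, let
$(\bu^*_\pm,\pi^*,\eta^*,\kappa^*)$ be a solution in the $L_{q'}$ classes with
these forces and all other data zero. We have
\[
\int_{\BR^N_-}\nabla\pi\cdot\bu_-^*\,dx=\int_{\BR^{N-1}}\pi u^*_{-N}\,dx' .
\]
Indeed, $\dv\bu_-^*=0$, and $\pi$ is the sum of a function in $W^1_q$ and a
function with zero trace, whose gradient is an $L_q$ limit of gradients of
functions in $C_c^\infty(\BR^N_-)$. The same holds with the roles exchanged.
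Green's formula and the interface conditions now give
\[
\sum_\pm\int_{\BR^N_\pm}\bff^*_\pm\cdot\bu_\pm\,dx
=\int_{\BR^{N-1}}\bigl(\kappa\jump{\rho u_N^*}-\kappa^*\jump{\rho u_N}\bigr)\,dx'
=\lambda\int_{\BR^{N-1}}(\kappa\eta^*-\kappa^*\eta)\,dx' .
\]
The last integral vanishes. For $m>0$ this is the symmetry of $\Delta'$, and
for $m=0$ we have $\eta=\eta^*=0$. Hence $\bu_\pm=0$, and the equations yield
$\kappa=\eta=0$ and $\pi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\lambda\notin(-\infty,0]$, and let $\kappa$ be a band-limited Schwartz
function. Put $P=-\hat\kappa$, $a_\pm=R_0P/E_0$, $b_\pm=\rho_\pm P$ and
$\bk_\pm=0$. Then Sect.~3 gives a solution whose only nonzero datum is
\[
d=-(m\lambda A^{-2}+Z)\kappa .
\]
Apply the inequality
$\|f|_{x_N=0}\|_q\le C\|f\|_q^{1-1/q}\|\nabla f\|_q^{1/q}$ to $f=T_{+NN}$. It
gives
\[
|\lambda|^{(s-1)/2}\|\kappa\|_q\le C\|G_\lambda\bu_+\|_q .
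\]
Choose $\kappa=n^{-(N-1)/q}e^{ix'\cdot\xi_0'}\varphi(x'/n)$ with
$0\ne\hat\varphi\in C_c^\infty$ and $|\xi_0'|=A>0$, and let $n\to\infty$. We
see that an estimate $\|G_\lambda\bu_+\|_q\le C([d]_s+[d]_a)$ at $\lambda$
implies
\begin{equation}\label{nec}
|\lambda|^{(s-1)/2}\le C(A^s+A^a)\,|m\lambda A^{-2}+Z(\lambda,A)|
\qquad\text{for all }A>0 .
\end{equation}
If $\epsilon<\epsilon_*(\fp)$, the right side has a zero with
$\lambda\in\Sigma_\epsilon$. Taking $a=2s/3$, we obtain (1). For
$\lambda=A^{4/3}$ and $A\le1$, \eqref{nec} and \eqref{Zord} give
$A^{2(s-1)/3}\le CA^{a-2/3}$. Letting $A\to0$ forces $a\le2s/3$, which
proves (2).
\end{proof}

\section{Proofs of the maximal regularity theorems}

Fix $\epsilon\in(\epsilon_*(K),\pi/2)$, and let $\CS$ be the family of Theorem
\ref{thmR}(i). Let $\CL$ denote the Laplace transform in $t$. We use Weis's
theorem \cite{Weis}: if $X,Y$ are UMD spaces and $S$ is a $C^1$ operator valued
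function on $\BR\setminus\{0\}$ such that $\{S(\tau)\}$ and
$\{\tau S'(\tau)\}$ are $\CR$-bounded, then $S$ is a Fourier multiplier from
$L_p(\BR,X)$ to $L_p(\BR,Y)$, with norm controlled by the two $\CR$-bounds.

\begin{lem}\label{time}
For $F\in L_p(\BR_+,\mathcal X_q)$ there is $U\in L_p(\BR_+,\mathcal Y_q)$ with
$\CL U=\CS\,\CL F$ on $\re\lambda>0$. For $0<T\le\infty$ it satisfies
$\|U\|_{L_p((0,T),\mathcal Y_q)}\le C\|F\|_{L_p((0,T),\mathcal X_q)}$,
where $C=C(N,p,q,K)$.
\end{lem}

\begin{proof}
Let $F\in C_c^\infty(\BR_+,\mathcal X_q)$. Then $\CL F$ decays rapidly in
$\re\lambda\ge0$, so
\[
U(t)=\frac1{2\pi i}\int_{\re\lambda=\gamma}e^{\lambda t}\CS(\lambda)\CL F(\lambda)\,d\lambda
\]
does not depend on $\gamma\ge0$. Letting $\gamma\to\infty$ shows that $U=0$ for
$t<0$. Taking $\gamma=0$, Weis's theorem gives the bound for $T=\infty$. General
$F$ is reached by density. By translation invariance, $U$ vanishes on $(0,T)$
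if $F$ does. So we may replace $F$ by $1_{(0,T)}F$ when estimating $U$ on
$(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Existence.} Put
\[
F=(\bff_\pm,\nabla\fd,\pd_t\Fd,\nabla g_-,\pd_t^{1/2}\bg,\nabla\bg,
\pd_t\bh,\nabla^2\bh,\CE_md).
\]
By the hypotheses at $t=0$, the function $\pd_t^{1/2}\bg$ vanishes for $t<0$,
and $\CL F(\lambda)$ is the vector $\bF_\lambda$ formed from the Laplace
transforms of the data. Let $U$ be given by Lemma \ref{time}. Define
$\bu_\pm(t)$ as the integral over $(0,t)$ of the component of $U$ that
corresponds to $\lambda\bu_\pm$. Then $\CL\bu_\pm$ is the velocity of the
solution of \eqref{res}. Since $\CL$ is injective, $\nabla^2\bu_\pm$ is the
corresponding component of $U$. So $\bu_\pm\in\BE_\pm((0,T))^N$, with norms
growing at most polynomially in $T$.

Define $\kappa$ by the condition for $T_{+NN}$, and $\eta$ by integrating the
kinematic condition from $\eta(0)=0$. Their Laplace transforms are the
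corresponding components of the solution of \eqref{res}. Next consider the pair
formed by the last component of $U$ and the boundary function
$2\mu_-\pd_Nu_{-N}-\rho_-\kappa-g_-$. Its Laplace transform takes values in the
closed subspace $\{(\nabla\pi,\pi|_{x_N=0})\mid\pi\in\Pi_q\}$ of
$L_q\times W^{s-1}_q$. Hence so does the pair itself for almost every $t$, and
this defines $\pi$.

All the equations hold because their Laplace transforms do. In particular
$\Delta'\eta=m\kappa$, so $\eta\in L_p((0,T),W^{s+1}_q)$. By \eqref{trace} and
\eqref{int},
\begin{equation}\label{heights}
[\kappa]_{s-1}+[\pd_t\eta]_s\le
C\bigl(\|(\nabla^2\bu_\pm,\nabla g_N,\nabla^2h_N)\|_q+[d]_s\bigr).
\end{equation}
Lemmas \ref{time} and \ref{ext} now give \eqref{main}.

\emph{Uniqueness.} Take a solution on $(0,T)$ with zero data. Extend it evenly
about $t=T$, and by zero for $t>2T$. The extension solves the problem on
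$\BR_+$ with $\bff_\pm=2\rho_\pm1_{(T,2T)}\pd_t\bu_\pm$,
$d=2\cdot1_{(T,2T)}\pd_t\eta$ and all other data zero. By the Laplace transform
and the uniqueness in Theorem \ref{thmR}, it coincides with the solution
constructed above for these data. By \eqref{main} and the interface conditions,
that solution vanishes on $(0,T)$.

\emph{Continuity.} Let $d=0$ and $(\fp_n,m_n)\to(\fp,m)$, and choose $K$
containing $\fp$ and all $\fp_n$. We ignore the last component of
$\mathcal X_q$. Every symbol used to construct $\CS(\lambda)$ converges
pointwise and obeys uniform Mikhlin bounds. So the multipliers converge strongly
on $L_q$, by Plancherel's theorem and interpolation. The integral operators in
Lemma \ref{poisson} converge strongly by dominated convergence. Thus
$\CS_n(\lambda)x\to\CS(\lambda)x$ for each $x$. By Vitali's theorem, the
convergence is locally uniform in $\Sigma_\epsilon$, together with all
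derivatives. Hence the multipliers $\CS_n(i\tau)$ converge in
$L_p(\BR,\mathcal Y_q)$ on functions $\varphi(t)x$ such that the Fourier
transform of $\varphi$ lies in $C_c^\infty(\BR\setminus\{0\})$. These functions
span a dense subspace of $L_p(\BR,\mathcal X_q)$, and the multiplier norms are
uniformly bounded. The assertion follows.
\end{proof}

To include initial data we use the following result on the heat equation; see
\cite{DHP07} and \cite[Sect.~6.2]{PS}. For $k=0,1$ let $s_k=1-k/2-1/(2q)$ and
\[
\mathbb T_k=F^{s_k}_{p,q}(\BR_+,L_q(\BR^{N-1}))\cap
L_p(\BR_+,W^{2s_k}_q(\BR^{N-1})).
\]
The trace on $x_N=0$ is bounded from $\BE_+$ to $\mathbb T_0$ and from $\BG$ to
$\mathbb T_1$. Suppose that $s_k\ne1/p$ and $b\in\mathbb T_k$, with $b(0)=0$ if
$s_k>1/p$. Then the problem
\begin{equation}\label{heat}
\pd_tw+w-\Delta w=0\ \text{ in }\BR^N_+,\qquad
\pd_N^kw|_{x_N=0}=b,\qquad w(0)=0
\end{equation}
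has a solution with $\|w\|_{\BE_+}\le C\|b\|_{\mathbb T_k}$. Note that
$s_k>1/p$ means $2/p+1/q<2-k$. We also recall that $\nabla$ maps $\BE_+(J)$
into $\BG(J)^N$ for $J=\BR_+$ and $J=\BR$, by the mixed derivative theorem.

\begin{proof}[Proof of Theorem \ref{thm1}]
By the trace method of real interpolation, there are $\bv_\pm\in\BE_\pm^N$ and
$\zeta\in W^1_p(\BR_+,W^s_q)\cap L_p(\BR_+,W^{s+1}_q)$ with
$\bv_\pm(0)=\bu_{0\pm}$, $\zeta(0)=\eta_0$ and norms at most $C\mathbb D$. Put
\[
\kappa_0=m^{-1}\Delta'e^{-x_N(1-\Delta')^{1/2}}\zeta\in
W^1_p(\BR_+,L_q(\BR^N_+))\cap L_p(\BR_+,W^1_q(\BR^N_+))\subset\BG .
\]
Subtract $(\bv_\pm,0,\zeta,\kappa_0|_{x_N=0})$ from the unknowns. The
difference has zero initial values and the following data, where functions are
reflected to the other half-space when necessary:
\begin{gather*}
\tilde\bff_\pm=\bff_\pm-\rho_\pm\pd_t\bv_\pm+\DV\bT_\pm(\bv_\pm),\qquad
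\tilde f_{\rm div}=\fd-\dv\bv_-,\\
\tilde\bff_{\rm div}=\Fd-\bv_--e^{-t}(\Fd(0)-\bu_{0-}),\\
\tilde g_j=g_j-\jump{T_{jN}(\bv)},\qquad
\tilde g_N=g_N+\rho_+\kappa_0-T_{+NN}(\bv_+),\\
\tilde g_-=g_-+\rho_-\kappa_0-2\mu_-\pd_Nv_{-N},\qquad
\tilde h_j=h_j-\jump{v_j},\qquad\tilde h_N=0,\\
\tilde d=d+h_N|_{x_N=0}-\pd_t\zeta+\jump{\rho v_N}.
\end{gather*}
They satisfy \eqref{data} with norms at most $C\mathbb D$. Since
$\Fd(0)-\bu_{0-}$ is divergence free, we have
$\dv\tilde\bff_{\rm div}=\tilde f_{\rm div}$, and clearly
$\tilde\bff_{\rm div}(0)=0$.

By the compatibility conditions, the boundary values of $\tilde h_j$ and of
$\tilde g_1,\dots,\tilde g_N$ are admissible in \eqref{heat}, with $k=0$ and
$k=1$ respectively. Replace each of these functions by $\pd_N^kw$, where $w$ is
the corresponding solution of \eqref{heat}. This does not change the problem.
As the zero extension of $w$ lies in $\BE_+(\BR)$, the hypotheses of Theorem
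\ref{thm2} now hold. That theorem gives existence, uniqueness and
$\CI(\infty)\le C\mathbb D$.

Finally, apply the inequality
\[
\|f\|_{L_p((0,T),X)}\le T^{1/p}\|f(0)\|_X+T\|\pd_tf\|_{L_p((0,T),X)}
\]
to $\bu_\pm$. Together with the kinematic condition it gives the first line of
\eqref{poly}. Applied to $\eta$, together with
$[\eta]_{s+1}\le Cm[\kappa]_{s-1}$, it gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\re\lambda>0$, the Laplace transform of the solution solves \eqref{res}
with $\bff_\pm=\rho_\pm\bu_{0\pm}$, $d=\eta_0$ and all other data zero. By
Theorem \ref{thmR} and Lemma \ref{ext}, $\CL\bu_\pm$ extends holomorphically to
$\Sigma_\epsilon$, and there
$\|(\lambda\CL\bu_\pm,\nabla^2\CL\bu_\pm)\|_q\le C\mathbb D_0$. Fix
$\epsilon'\in(\epsilon,\pi/2)$. Laplace inversion gives
\[
\bu_\pm(t)=\frac1{2\pi i}\int_{\pd\Sigma_{\epsilon',1/t}}
e^{\lambda t}\CL\bu_\pm(\lambda)\,d\lambda .
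\]
On this contour $\int|e^{\lambda t}||\lambda|^{-k}\,|d\lambda|\le Ct^{k-1}$ for
$k=0,1$. This yields the bounds for $\bu_\pm$, $\pd_t\bu_\pm$ and
$\nabla^2\bu_\pm$. Those for $\nabla\pi$, $\kappa$ and $\pd_t\eta$ follow from
\eqref{bulk} and \eqref{heights}. The last assertion is a consequence of the
Gagliardo--Nirenberg inequality
$\|\nabla^kf\|_r\le C\|f\|_q^{1-\beta/2}\|\nabla^2f\|_q^{\beta/2}$ on
$\BR^N_\pm$.
\end{proof}

\end{document}
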